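\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Top}{top}

\title[Calabi-Yau threefolds without fibrations]
{A complete family of Calabi-Yau threefolds with no fibrations and with dense sets of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
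We construct a family of simply connected Calabi-Yau threefolds, with $48$ moduli and closed under small deformations, such that rational points are potentially dense on every member defined over a number field.
No member is birational to an elliptic, K3 or abelian fibration, and every member has a finite birational automorphism group.
The members defined over $\Q$ with dense sets of $\Q$-rational points are Zariski dense in the family.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety over a number field with $\omega_{X}=\O_{X}$.
A conjecture of Campana \cite{C} predicts that rational points on $X$ are \emph{potentially dense}: they become Zariski dense over a suitable finite extension of the ground field.
We are interested in Calabi-Yau varieties in the \emph{strict sense}, for which one also requires that $X_{\C}$ be simply connected and that $H^{0}(X,\Omega^{i}_{X})=0$ for $0<i<\dim X$.

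In dimension two, Bogomolov-Tschinkel \cite{BT2} proved the conjecture for K3 surfaces having either an elliptic fibration or infinitely many automorphisms.
The literature in dimension three rests on the same two kinds of structure.
Bogomolov-Halle-Pazuki-Tanimoto \cite{BHPT} used fibrations in abelian surfaces.
Suzuki \cite{Su} used elliptic fibrations, and obtained examples over $\Q$ in all dimensions.
Birational automorphisms of infinite order are another source of points, through results on dense orbits such as \cite{MX}.
The third construction of \cite{Su} has a finite birational automorphism group and no abelian surface, but it still depends on its elliptic fibration.

This raises the question whether the conjecture can be verified for Calabi-Yau threefolds having neither structure.
One would like to verify it for a complete deformation family, so that the rational points are not a feature of special members.
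For hyper-K\"ahler fourfolds there is such a family, the varieties of lines on cubic fourfolds.
Here the points come from Voisin's rational self-map of degree $16$, by work of Amerik-Voisin \cite{AV} recently extended to all smooth cubics by Xu \cite{X}.

In this note, we give what appears to be the first such family of Calabi-Yau threefolds.

\begin{thm*}
There is a family of Calabi-Yau threefolds $X$ in the strict sense, with $h^{1,1}=2$ and $h^{1,2}=48$, parametrized by a rational variety over $\Q$, which has the following properties.
\begin{enumerate}
\item Every small deformation of a member is again a member.
\item For every member, $\Bir(X_{\C})$ is finite, and the general fibers of any dominant rational map from $X_{\C}$ to a curve or a surface are of general type.
\item Rational points are potentially dense on every member defined over a number field.
\item The members having a model over $\Q$ with a Zariski dense set of $\Q$-rational points are Zariski dense in the family.
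\end{enumerate}
\end{thm*}

Moreover, a general member is not birational to a non-trivial finite quotient of a smooth threefold with trivial canonical bundle (Proposition \ref{quot}).
So the points do not come from fibrations on a Galois cover of that kind.

The threefolds are double covers of the blow-up of the quintic del Pezzo threefold $V$ along a rational sextic curve with a trisecant line (Section \ref{con}).
A general rational sextic in $V$ has no trisecant, but on the double cover the trisecant survives all deformations.
This gives (1), from which we deduce (2) (Section \ref{def}).
The inverse images of the lines of $V$ are curves of genus one, three of which pass through a general point of $X$.
The trisecant forces this family of curves to have a bisection that is a double plane branched along a singular sextic, and this gives (3) and (4) (Sections \ref{pot}, \ref{Q}).

Several ingredients come from earlier work.
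The propagation of points from a ramified multi-section is due to Bogomolov-Tschinkel \cite{BT1}.
Cheltsov-Tschinkel \cite{CT} applied it to an elliptic threefold that only dominates the given variety, and so treated a family of codimension three of smooth sextic double solids.
Voisin \cite{V} observed that double octics are covered by curves of genus one lying over bitangent lines.
Blow-ups of $V$ along rational curves occur in the work of Takagi \cite{Ta} on $\Q$-Fano threefolds and of Takagi-Zucconi \cite{TZ}.

Our argument needs the second divisor class.
It does not give a complete family of Picard number one, and it says nothing about quintic threefolds.

Geometric statements are understood over $\C$.

\section{Construction}\label{con}
We fix a smooth threefold $V\subset \P^{6}$ over $\Q$ which is a linear section of the Grassmannian $G(2,5)\subset\P^{9}$, and denote by $H$ its hyperplane class.
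We use the following classical facts (see \cite{FN} and \cite[Section 5.1]{KPS}).
\begin{itemize}
\item The threefold $V$ is simply connected, with $\Pic(V)=\Z H$, $-K_{V}=2H$, $H^{3}=5$ and $b_{3}(V)=0$.
We have $H^{1}(V,T_{V})=0$ and $\Aut(V)=\mathrm{PGL}_{2}$.
\item The Hilbert scheme $\Pi$ of lines on $V$ is isomorphic to $\P^{2}$.
If $p\colon U\rightarrow \Pi$ is the universal line, the evaluation map $q\colon U\rightarrow V$ is finite of degree $3$.
\end{itemize}
By Riemann-Roch and Kodaira vanishing, $h^{0}(V,2H)=23$.

A smooth hyperplane section $S\subset V$ is a del Pezzo surface of degree $5$ and contains ten lines.
In particular, the Severi-Brauer surface $\Pi$ has a zero-cycle of degree $10$, so that $\Pi\cong\P^{2}$ already over $\Q$.
A \emph{marking} of $S$ is an ordered set of four disjoint lines $T,T_{1},T_{2},T_{3}$ on it.
Contracting them gives a morphism $S\rightarrow \P^{2}$, and we write $N$ for the pull-back of the class of a line.
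Thus $H|_{S}=3N-T-T_{1}-T_{2}-T_{3}$.

Given a marked $S$, we let $C\subset S$ be a smooth irreducible curve with
\[
C\sim 2H-N-T=5N-3T-2T_{1}-2T_{2}-2T_{3}.
\]
This class is non-negative on the ten lines, hence base point free, and it satisfies $C^{2}=4$ and $H\cdot C=6$.
So these curves form a dense open subset of a $\P^{5}$, and they are rational of degree $6$.
Since $C\cdot T=3$, the line $T$ is a trisecant of $C$.
The class $H-C$ has negative degree on $S$, so exactly one hyperplane of $\P^{6}$ contains $C$.

Let $\sigma\colon Y\rightarrow V$ be the blow-up along $C$, with exceptional divisor $F$.
The strict transform of $S$ is isomorphic to $S$, and we keep the same name for it.
On $Y$ we have
\begin{equation}\label{classes}
S\sim H-F,\quad -K_{Y}\sim H+S,\quad S|_{S}\sim N+T-H,\quad -K_{Y}|_{S}\sim N+T.
\end{equation}

\begin{lem}\label{lB}
We have $h^{0}(Y,-2K_{Y})=41$, and the restriction map
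\[
H^{0}(Y,-2K_{Y})\rightarrow H^{0}(S,2N+2T)\cong H^{0}(S,2N)
\]
is surjective.
A general member of $|-2K_{Y}|$ is smooth.
Every smooth member is irreducible and contains $T$.
\end{lem}
\begin{proof}
The divisor $2H+S$ restricts on $S$ to $4N-T_{1}-T_{2}-T_{3}$, the class of plane quartics through three points.
This class is base point free, has $h^{0}=12$ and $h^{1}=0$, and has degree zero on $T$.
Since $H^{1}(Y,2H)=0$, the restriction sequence for $S$ shows that $2H+S$ is base point free, with $h^{0}=35$ and $h^{1}=0$.
The restriction sequence for $-2K_{Y}\sim 2H+2S$ now gives the surjectivity and $h^{0}=35+6$.

It follows that the base locus of $|-2K_{Y}|$ is $T$, so a general member is smooth away from $T$.
A general $D\in|2H+S|$ is disjoint from $T$, and then the member $S+D$ is smooth along $T$.
Hence a general member is smooth everywhere.

Finally, $H^{2}(Y,H)=0$ and $H^{2}(S,N+T)=0$, which gives $H^{2}(Y,-K_{Y})=0$.
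By Serre duality $H^{1}(Y,2K_{Y})=0$, so all members are connected.
\end{proof}

Let $B\in|-2K_{Y}|$ be any smooth member, and let
\[
\pi\colon X\rightarrow Y
\]
be the double cover branched along $B$.
Our family consists of these threefolds $X$.
It is parametrized by the variety $M$, defined over $\Q$, of all triples $(S,C,B)$ with $S$ marked.
Over a non-closed field $X$ also depends, through a quadratic twist, on the choice of an equation of $B$.

\begin{lem}\label{lM}
The variety $M$ is smooth of dimension $51$ and rational over $\Q$.
\end{lem}
\begin{proof}
The variety $M_{0}$ of marked hyperplane sections is \'etale over the dual of $\P^{6}$.
For $\{i,j,k\}=\{1,2,3\}$, let $\ell_{i}\subset S$ be the line of class $N-T_{j}-T_{k}$.
The class
\[
H-\ell_{1}-\ell_{2}-\ell_{3}=T_{1}+T_{2}+T_{3}-T
\]
is not effective, so $S$ is the only hyperplane section containing these three lines.
They also determine the marking: $T_{i}$ is the only line of $S$ meeting both $\ell_{j}$ and $\ell_{k}$, and $T$ is the only line disjoint from $T_{1},T_{2},T_{3}$.
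Thus $(\ell_{1},\ell_{2},\ell_{3})\colon M_{0}\rightarrow \Pi^{3}$ is an injective morphism of smooth varieties of pure dimension $6$, hence an open immersion.
By Lemma \ref{lB}, $M$ is open in a Zariski locally trivial $\P^{40}$-bundle over an open subset of a Zariski locally trivial $\P^{5}$-bundle over $M_{0}$.
\end{proof}

An equation of $B$ can be regarded as a section $b\in H^{0}(V,4H)$ vanishing doubly along $C$.
Its zero divisor $B_{0}=\sigma(B)$ is integral.
We let $X_{0}\rightarrow V$ be the double cover
\[
w^{2}=b.
\]
It is a normal threefold with trivial dualizing sheaf, and there is a natural birational morphism $X\rightarrow X_{0}$.

\begin{lem}\label{lCY}
The double cover $X$ is a Calabi-Yau threefold in the strict sense, and $\chi_{\Top}(X)=-92$.
\end{lem}
\begin{proof}
We have $\omega_{X}=\O_{X}$ and $\pi_{*}\O_{X}=\O_{Y}\oplus\omega_{Y}$.
Hence $H^{1}(X,\O_{X})$ and $H^{2}(X,\O_{X})$ vanish.

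The resolution $X\rightarrow X_{0}$ is crepant, so $X_{0}$ has canonical singularities.
Resolving log terminal singularities does not change the fundamental group \cite{Tk}, and so $\pi_{1}(X)=\pi_{1}(X_{0})$.
The surface $B_{0}$ is an ample divisor both in $V$ and, as the ramification locus, in $X_{0}$.
In both cases its complement is smooth.
The Lefschetz theorem in the form \cite[Theorem 7.4]{Mi} then gives $\pi_{1}(X_{0})\cong\pi_{1}(B_{0})\cong\pi_{1}(V)=1$.

On $Y$ we have $H^{3}=H^{2}S=5$, $HS^{2}=-1$ and $S^{3}=-3$.
Thus $(-K_{Y})^{3}=14$.
From $c_{1}(Y)c_{2}(Y)=24$ and the normal bundle sequence of $B$, we get
\[
\chi_{\Top}(B)=2c_{1}(Y)c_{2}(Y)+4c_{1}(Y)^{3}=104.
\]
Since $\chi_{\Top}(Y)=6$, we conclude that $\chi_{\Top}(X)=2\cdot 6-104=-92$.
\end{proof}

\section{Deformations and birational geometry}\label{def}
Throughout this section, $X$ is the threefold attached to a complex point $m=(S,C,B)$ of $M$.

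\begin{prop}\label{complete}
The Kuranishi family of $X$ is a pull-back of the family over a neighborhood of $m$ in $M$.
In particular, every small deformation of $X$ belongs to the family.
\end{prop}
\begin{proof}
Let $\mathcal{X}\rightarrow \Delta$ be the Kuranishi family.
Its base is smooth by the Bogomolov-Tian-Todorov theorem, and it is universal since $H^{0}(X,T_{X})=0$.
So the covering involution $\iota$ acts on $\mathcal{X}\rightarrow\Delta$.
As $V$ has $b_{3}=0$ and $C$ is rational, we have $H^{3}(Y,\Q)=0$.
Therefore $\iota$ acts by $-1$ on $H^{3}(X,\Q)$, and trivially on
\[
H^{1}(X,T_{X})=\Hom(H^{3,0}(X),H^{2,1}(X)).
\]
Being of finite order, it acts trivially on $\Delta$.
Taking the quotient, we find that $X_{t}$ is the double cover of $Y_{t}$ branched along $B_{t}\in|-2K_{Y_{t}}|$, for a deformation $(Y_{t},B_{t})$ of the smooth pair $(Y,B)$.

A small deformation of a blow-up with smooth center is the blow-up of a deformation of the manifold along a deformation of the center \cite[Section 9]{H}.
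Since $V$ is rigid, $Y_{t}$ is the blow-up of $V$ along a holomorphic family of smooth rational sextics $C_{t}$.
It remains to see that $C_{t}$ stays in a hyperplane.

By (\ref{classes}) we have $K_{B}\cdot T=-K_{Y}\cdot T=-1$, so $T$ is a $(-1)$-curve on $B$.
Such curves are stable under deformation \cite{K}, and so $T$ extends to curves $T_{t}\subset B_{t}$.
They satisfy $H\cdot T_{t}=1$ and $F_{t}\cdot T_{t}=3$.
The image of $T_{t}$ in $V$ is thus a line meeting $C_{t}$ in a scheme of length $3$.
If $C_{t}$ spanned $\P^{6}$, it would be a rational normal curve, hence an intersection of quadrics, and no such line could exist.

Therefore the kernel of $H^{0}(V,H)\rightarrow H^{0}(C_{t},H)$ is non-zero for all $t$.
It has dimension one for $t=0$, hence for all small $t$.
It defines a holomorphic family of smooth hyperplane sections $S_{t}\supset C_{t}$.
The marking extends to $S_{t}$, and the class of $C_{t}$ is constant.
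So $t\mapsto(S_{t},C_{t},B_{t})$ is the required map $\Delta\rightarrow M$.
\end{proof}

\begin{cor}\label{hodge}
We have $h^{1,1}(X)=2$ and $h^{1,2}(X)=48$.
\end{cor}
\begin{proof}
By Proposition \ref{complete}, the Kodaira-Spencer map $T_{m}M\rightarrow H^{1}(X,T_{X})$ is surjective.
It vanishes on the tangent space to the $\Aut(V)$-orbit of $m$.
This orbit has dimension $3$, because a vector field on $V$ preserving $C$ and $B$ lifts to $X$ and is therefore zero.
Hence $h^{1,2}(X)\leq 51-3=48$.
By Lemma \ref{lCY},
\[
h^{1,1}(X)=h^{1,2}(X)+\tfrac{1}{2}\chi_{\Top}(X)\leq 48-46=2.
\]
Since $h^{1,1}(X)\geq h^{1,1}(Y)=2$, both inequalities are equalities.
\end{proof}

\begin{lem}\label{lEff}
We have $\overline{\Eff(X)}=\R_{\geq 0}[\pi^{*}F]+\R_{\geq 0}[\pi^{*}S]$.
An effective divisor on $X$ which is not big has Iitaka dimension zero, and is supported either on $\pi^{-1}(F)$ or on $\pi^{-1}(S)$.
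\end{lem}
\begin{proof}
The divisor $F$ has Iitaka dimension zero since it is exceptional.
So does $S$, since it is covered by curves of class $N$ and $S\cdot N=-2$.
The Iitaka dimension is preserved by the finite pull-back $\pi^{*}$.
Thus $\pi^{*}F$ and $\pi^{*}S$ are non-proportional classes on the boundary of $\overline{\Eff(X)}$, and they span this cone by Corollary \ref{hodge}.
As $H^{1}(X,\O_{X})=0$, an effective divisor which is not big is $\Q$-linearly equivalent to a multiple of one of them.
It is then equal to that multiple.
\end{proof}

\begin{cor}\label{nofib}
The general fibers of any dominant rational map from $X$ to a curve or a surface are of general type.
In particular, $X$ is not birational to an elliptic, K3 or abelian fibration.
Moreover, $\Bir(X)$ is finite.
\end{cor}
\begin{proof}
For the first statement we argue as in \cite{AC}.
Resolve the map by $\mu\colon\widetilde{X}\rightarrow X$, with $\widetilde{X}$ smooth, to get a morphism $g$ from $\widetilde{X}$ to a projective curve or surface.
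Let $A$ be a general very ample divisor on the target.
The divisor $D=\mu_{*}g^{*}A$ moves, so it is big by Lemma \ref{lEff}.
Write $\mu^{*}D=g^{*}A+G$, with $G$ effective and $\mu$-exceptional.
Then $G$ is big on each component $\Phi$ of a general fiber of $g$.
The divisor $K_{\widetilde{X}}$ is effective and contains every $\mu$-exceptional divisor.
Hence $K_{\Phi}=K_{\widetilde{X}}|_{\Phi}$ is big.

Birational automorphisms of $X$ are isomorphisms in codimension one, so they act on $\NS(X)$.
They permute the primitive generators of the two extremal rays of $\overline{\Eff(X)}$.
A subgroup of index at most two therefore fixes an ample class.
This subgroup consists of automorphisms of a polarized variety with $H^{0}(X,T_{X})=0$, so it is finite.
\end{proof}

\begin{prop}\label{quot}
Assume that $B$ is general.
Then $X$ is not birational to any quotient $X'/G$, where $X'$ is a smooth projective threefold with $\omega_{X'}=\O_{X'}$ and $G\subset\Aut(X')$ is a non-trivial finite group.
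\end{prop}
\begin{proof}
Suppose that it is.
Then $G$ preserves the volume form of $X'$.
So $X'\rightarrow X'/G$ is \'etale in codimension one, and the volume form of $X$ vanishes along no divisor of $X'/G$.
It does vanish along every divisor that is exceptional over $X$, so $X'/G\dashrightarrow X$ contracts no divisor.

Let $D\subset X$ be the union of the divisors contracted by the inverse map.
A rational function with poles only on $D$ is regular on $X'/G$, so $D$ is not big.
By Lemma \ref{lEff}, it lies in $\pi^{-1}(F)$ or in $\pi^{-1}(S)$.
By purity of the branch locus, the normalization of $X$ in $\C(X')$ is \'etale outside $D$.
So it is enough to show that $\pi^{-1}(F)$ and $\pi^{-1}(S)$ each have a simply connected complement.

As $X$ is simply connected, the fundamental group of the complement of a prime divisor is normally generated by a meridian.
The meridian is trivial if the smooth locus of the divisor contains a smooth rational curve on which the divisor has degree $-1$.
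Indeed, the normal circle bundle over such a curve is a $3$-sphere.
We find such a curve in both cases.

By Lemma \ref{lB}, we have $B|_{S}=2T+R$ with $R\in|2N|$ general.
So $\pi^{-1}(S)$ is irreducible, and $\pi$ is \'etale over $T_{1}$.
Since $S\cdot T_{1}=-1$, a lift of $T_{1}$ is as required.

The curve $B\cap F$ is smooth away from $T$ by Bertini's theorem.
It is also smooth at the points of $T\cap F$, where $B$ is tangent to $S$ and $F$ is transversal to $S$.
So $\pi^{-1}(F)$ is smooth and irreducible.
The curve $B\cap F$ is a double cover of $C$, and its canonical degree is $B\cdot F\cdot 2H=24$, so this cover is ramified.
A fiber of $F\rightarrow C$ tangent to $B$ lifts to a smooth rational curve on which $\pi^{*}F$ has degree $-1$.
\end{proof}

\section{Potential density}\label{pot}
We need a variant of the theorem of Bogomolov-Tschinkel on saliently ramified multi-sections (\cite{BT1}; see also \cite[Theorem 3.2]{Su}).
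We allow the ramification to occur in a singular fiber, which will let us treat every member of the family.

\begin{lem}\label{lBT}
Let $W$ be an integral variety over a number field $K$ such that $W(K)$ is Zariski dense.
Let $\mathcal{E}\rightarrow W$ be a family of double covers of $\P^{1}$, given Zariski locally on $W$ by $w^{2}=\beta_{x}(s,t)$, where $\beta_{x}$ is a binary quartic form depending on $x\in W$.
Let $P_{+}\neq P_{-}$ be two sections exchanged by $w\mapsto -w$.
Assume that for some $x_{0}\in W(\overline{K})$, the image of $P_{\pm}(x_{0})$ in $\P^{1}$ is a simple root of $\beta_{x_{0}}$.
Then, after shrinking $W$, the variety $\mathcal{E}$ is irreducible and $\mathcal{E}(K)$ is Zariski dense in it.
\end{lem}
\begin{proof}
The form $\beta_{x_{0}}$ is not a square, and $P_{+}(x_{0})=P_{-}(x_{0})$ is a smooth point of the fiber over $x_{0}$.
Shrinking $W$ around $x_{0}$, we may assume that all fibers are geometrically integral curves of arithmetic genus one, smooth along both sections.
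Then $\mathcal{E}$ is irreducible.
A singular fiber over a $K$-point is a rational curve with a smooth $K$-point, so it has infinitely many $K$-points.
We may thus assume that the generic fiber is smooth.

The relative Jacobian $\mathcal{J}=\Pic^{0}_{\mathcal{E}/W}$ is a smooth separated group scheme \cite[9.3, Theorem 1]{BLR}.
The section $\delta=P_{+}-P_{-}$ of $\mathcal{J}$ is non-zero and vanishes at $x_{0}$.
For $n\geq 1$, the group scheme $\mathcal{J}[n]$ is separated and unramified over $W$.
So a section of $\mathcal{J}[n]$ that vanishes at one point is zero.
Hence $\delta$ has infinite order.

By Merel's theorem \cite{Me}, one integer $n\geq 1$ kills the $K$-rational torsion of all elliptic curves over $K$.
So every fiber over a $K$-point outside the proper closed subset $\{n\delta=0\}$ has infinitely many $K$-points.
\end{proof}

We will apply this to the curves $w^{2}=b|_{\ell}$, where $\ell\in\Pi$.
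A line $\ell\not\subset S$ has a distinguished point $\ell\cap S$, and the two points above it form a bisection.
To describe this bisection, we regard $S$ as a surface in $V$ and put $\Sigma=q^{-1}(S)\subset U$.
Let $L$ be the class of a line in $\Pi\cong\P^{2}$.

\begin{lem}\label{lSigma}
The map $p\colon\Sigma\rightarrow\Pi$ is the blow-up of the ten points $[\ell]$ with $\ell\subset S$.
If $e_{\ell}$ is the exceptional curve over $[\ell]$, then on $\Sigma$
\[
q^{*}N\sim 3L-\sum_{\ell\subset S}(N\cdot\ell)\,e_{\ell}.
\]
\end{lem}
\begin{proof}
We have $U=\P(\mathcal{G})$ for the globally generated rank two bundle $\mathcal{G}=p_{*}q^{*}\O_{V}(H)$.
The equation of $S$ gives a section of $\mathcal{G}$, whose zero scheme is the Hilbert scheme of lines on $S$.
This scheme consists of ten reduced points, because the lines are $(-1)$-curves.
This proves the first statement, and shows that $c_{2}(\mathcal{G})=10$.

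Since $q$ has degree $3$, we have $c_{1}(\mathcal{G})^{2}-c_{2}(\mathcal{G})=(q^{*}H)^{3}=15$.
Hence
\[
p_{*}q^{*}(H^{2})=c_{1}(\mathcal{G})=5L.
\]
A curve in $|N|$ has degree $3$, so its class in $H^{4}(V,\Q)$ is $\frac{3}{5}H^{2}$.
It follows that $q^{*}N\cdot L=3$ on $\Sigma$.
Finally, $q$ maps $e_{\ell}$ isomorphically onto $\ell$, so $q^{*}N\cdot e_{\ell}=N\cdot\ell$.
\end{proof}

Six lines of $S$ have $N\cdot\ell=1$, and the other four have $N\cdot\ell=0$.
A basis $n_{0},n_{1},n_{2}$ of $H^{0}(S,N)$ therefore pulls back to three cubic forms $c_{0},c_{1},c_{2}$ on $\Pi$ with six distinct common zeros.

Let $\gamma$ and $\tau$ be equations of $C$ and $T$ on $S$.
By Lemma \ref{lB},
\begin{equation}\label{square}
b|_{S}=(\gamma\tau)^{2}\,Q(n_{0},n_{1},n_{2})
\end{equation}
for a quadratic form $Q$.
This form is non-zero, because $B$ is irreducible and so does not contain $S$.
The $c_{i}$ define a dominant map $\Pi\dashrightarrow\P^{2}$, so $Q(c_{0},c_{1},c_{2})$ is a non-zero sextic form.
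It is singular at the six common zeros.
We let $W\rightarrow\Pi$ be the double plane
\[
z^{2}=Q(c_{0},c_{1},c_{2}).
\]

\begin{lem}\label{lWX}
Assume that $m\in M(K)$ and that $b$ is defined over the number field $K$.
If an irreducible component of $W$ has a Zariski dense set of $K$-points, then so does $X$.
\end{lem}
\begin{rem}
For a general section $b\in H^{0}(V,4H)$, the same bisection is a double plane branched along a curve of degree $20$.
The square factor in (\ref{square}) lowers the degree to $6$.
By Proposition \ref{complete}, this factor cannot be deformed away.
\end{rem}
\begin{proof}[Proof of Lemma \ref{lWX}]
Let $\Pi^{\circ}\subset\Pi$ be the complement of the ten points.
Let $W^{\circ}$ be the part of the given component lying over $\Pi^{\circ}$; it maps onto $\Pi^{\circ}$.
Let $\mathcal{E}\rightarrow W^{\circ}$ be the family whose fiber over $(\ell,z)$ is the inverse image $w^{2}=b|_{\ell}$ of $\ell$ in $X_{0}$.
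By (\ref{square}), it has two distinct sections $P_{\pm}$, which lie over the point $\ell\cap S$ and are given by $w=\pm\gamma\tau z$.

As in the proof of Lemma \ref{lSigma}, we have $q^{*}T\cdot L=1$.
So some component of $q^{-1}(T)$ is not contracted by $p$, and this component maps onto $T$ since $q$ is finite.
Hence there is a line $\ell_{0}\in\Pi^{\circ}$ passing through a point $y\in T\setminus C$.
The surface $B_{0}$ is smooth at $y$, because $B$ is smooth.
By (\ref{square}), it is tangent to $S$ at $y$.
The line $\ell_{0}$ is transversal to the hyperplane section $S$, so $y$ is a simple root of $b|_{\ell_{0}}$.

Lemma \ref{lBT} now applies, with $x_{0}$ a point of $W^{\circ}$ over $\ell_{0}$.
After shrinking $W^{\circ}$, the threefold $\mathcal{E}$ is irreducible and has dense $K$-points.
It dominates $U$, hence $V$.
So the natural map $\mathcal{E}\rightarrow X_{0}$ is dominant, and $X_{0}(K)$ is dense.
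The same is then true of $X(K)$.
\end{proof}

\begin{lem}\label{lW}
For every $m\in M(\overline{\Q})$, rational points are potentially dense on each irreducible component of $W$.
\end{lem}
\begin{proof}
Let $\widetilde{W}$ be the minimal resolution of the normalization of a component.
If the sextic is reduced with only simple singularities, then $\widetilde{W}$ is a K3 surface.
Otherwise $-K_{\widetilde{W}}$ is effective and non-zero, and $\widetilde{W}$ is birationally ruled.

Let $o\in\Pi$ be one of the six singular points found above.
On a general line through $o$, the sextic has at most four zeros of odd order.
So the curves of $\widetilde{W}$ mapping onto that line have geometric genus at most one.

Suppose that $\widetilde{W}$ is a K3 surface.
As it is not uniruled, these curves form a pencil of curves of geometric genus one.
This pencil has no base points, by adjunction on a resolution of it.
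So $\widetilde{W}$ has an elliptic fibration, possibly without a section.
Rational points are potentially dense on every such K3 surface over a number field \cite{BT2}.

Suppose that $\widetilde{W}$ is birationally ruled over a curve $\Gamma$.
If $\Gamma$ had genus at least two, the map $\widetilde{W}\rightarrow\Gamma$ would contract the curves above the general lines through $o$.
It would do the same for a second singular point, and would thus be constant.
So $\widetilde{W}$ is birational to $\Gamma\times\P^{1}$ with $\Gamma$ of genus at most one, and rational points on this surface are potentially dense.
\end{proof}

\begin{thm}\label{t1}
Let $X$ be a threefold over a number field such that $X_{\C}$ belongs to the family of Section \ref{con}.
Then rational points are potentially dense on $X$.
\end{thm}
\begin{proof}
Spread out an isomorphism between $X_{\C}$ and a member over a finitely generated $\overline{\Q}$-algebra, and specialize it.
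This shows that $X_{\overline{\Q}}$ is isomorphic to the member attached to a point of $M(\overline{\Q})$.
We conclude by Lemmas \ref{lW} and \ref{lWX}, applied over a sufficiently large number field.
\end{proof}

\section{Density over the rational numbers}\label{Q}
By Lemma \ref{lM}, the set $M(\Q)$ is Zariski dense in $M$.
For most of these points, no field extension is needed.

\begin{thm}\label{t2}
There is a dense open subset $M^{\circ}\subset M$ with the following property.
For every $m\in M^{\circ}(\Q)$, the equation $b$ can be chosen over $\Q$ so that $X(\Q)$ is Zariski dense in $X$.
\end{thm}
\begin{proof}
By Lemma \ref{lWX}, it suffices to make $W(\Q)$ dense.
Let $\ell_{1}\subset S$ be the line from the proof of Lemma \ref{lM}, and put $e=e_{\ell_{1}}$.
Let $\varphi\colon\Sigma\rightarrow S\rightarrow\P^{2}$ be the morphism given by $(c_{0}:c_{1}:c_{2})$.
Since $N\cdot\ell_{1}=1$, it maps $e$ isomorphically onto a line $\lambda$.
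For general $m$, the line $\ell_{1}$ is a general point of $\Pi$.
So $q$ is \'etale at a general point of $e$, and hence so is $\varphi$.

The blow-up of $\Pi$ at $[\ell_{1}]$ is a $\P^{1}$-bundle over $e$, having $e$ as a section.
We denote by $\Lambda_{v}$ the fiber through $v\in e$.
By Lemma \ref{lSigma}, the $c_{i}$ give sections of $3L-e$ on this blow-up with no common zero on $e$, and they restrict to quadratic forms on each $\Lambda_{v}$.
Let $\beta_{v}$ be the binary quartic obtained by substituting these forms in $Q$.
Then $W$ is birational to the family of curves $z^{2}=\beta_{v}$ over $e$.

For general $v\in e$, the map $\varphi|_{\Lambda_{v}}$ is an immersion at $v$.
There are conics through $\varphi(v)$ which are transversal there both to $\lambda$ and to this branch of $\varphi(\Lambda_{v})$.
Any conic close to such a conic has the same property at a nearby point of $e$.
By Lemma \ref{lB}, a general $B$ gives a general $Q$.
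So the following conditions hold on a dense open subset $M^{\circ}\subset M$:
\begin{enumerate}
\item the form $Q|_{\lambda}$ has two distinct zeros;
\item there is $v_{0}\in e$ such that the point $v_{0}\in\Lambda_{v_{0}}$ is a simple root of $\beta_{v_{0}}$.
\end{enumerate}

Let $m\in M^{\circ}(\Q)$.
Then $\ell_{1}$ is defined over $\Q$, and $e\cong\P^{1}_{\Q}$.
By (1), the double cover $\Gamma\rightarrow e$ given by $z^{2}=Q|_{\lambda}$ is a smooth conic.
Multiplying $b$ by a non-zero rational number multiplies $Q$ by the same number.
We can therefore choose $b$ so that $\Gamma$ has a rational point, and then $\Gamma\cong\P^{1}_{\Q}$.

The pull-back to $\Gamma$ of the family $z^{2}=\beta_{v}$ has two distinct sections, which lie over the point $v\in\Lambda_{v}$ and are exchanged by $z\mapsto -z$.
By (2), Lemma \ref{lBT} applies to this family.
Its total space has dense $\Q$-points and dominates $W$, so $W(\Q)$ is dense.
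\end{proof}

The theorem of the introduction follows.
The family is as described by Lemmas \ref{lM} and \ref{lCY} and Corollary \ref{hodge}.
Statements (1) to (4) are Proposition \ref{complete}, Corollary \ref{nofib}, Theorem \ref{t1} and Theorem \ref{t2}, respectively.

\end{document}
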